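\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\calS{\mathcal{S}}
\newcommand\calD{\mathcal{D}}
\newcommand\G{\mathcal{G}}
\newcommand\g{\mathfrak{g}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hght}{ht}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\vol}{vol}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
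\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[Exponentially generic points]{A short proof of exponential genericity for random walks on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prohaska showed that a random walk with a spectral gap on a finite volume homogeneous space $G/\Gamma$ equidistributes exponentially fast from almost every starting point, uniformly over the unit ball of a Sobolev norm.
We give a short proof, which bounds the mean square of the worst-case error directly by Parseval's identity.
It yields the same rate with fewer derivatives and weaker assumptions on the height function.
We also shorten the proofs of the two accompanying theorems on aperiodicity and on uniform Ces\`aro convergence.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
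Consider a lattice $\Gamma$ in a real Lie group $G$, and write $m_X$ for the $G$-invariant probability measure on $X=G/\Gamma$.
A probability measure $\mu$ on $G$ drives a random walk on $X$, whose position after $n$ steps from $x$ has law $\mu^{*n}*\delta_x$.
The basic result on the limiting behavior of these laws is the following.
In it, a probability measure is called \emph{homogeneous} if it is invariant under a closed subgroup of $G$ acting transitively on its support.

\begin{theorem}[Benoist--Quint~\cite{BQ}]\label{thm:BQ}
Assume that $\supp(\mu)$ is compact, and let $\calS$ and $\G$ be the closed semigroup and the closed group it generates.
Assume also that the Zariski closure of $\Ad(\G)$ in $\Aut(\g)$ is Zariski connected and semisimple without compact factors.
Then, for each $x_0\in X$, the averages $\frac1n\sum_{k=0}^{n-1}\mu^{*k}*\delta_{x_0}$ converge in the weak* topology to a homogeneous probability measure $\nu_{x_0}$ with support $\overline{\calS x_0}$.
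\end{theorem}

This statement involves an average and gives no rate.
Prohaska~\cite{P} proved three results complementing it, of which the main quantitative one is \cite[Theorem~3.13]{P}.
Suppose that the averaging operator of $\mu$ has spectral radius $\rho<1$ on the $L^2$-functions of mean zero.
The theorem asserts that for a weighted Sobolev norm $\calS_\ell$ of sufficiently high degree, the worst-case error
\begin{align}\label{eq:Delta}
\Delta_n(x)=\sup_{f\in C_c^\infty(X),\ \calS_\ell(f)\le1}\abs*{\int_Xf\dd(\mu^{*n}*\delta_x)-\int_Xf\dd m_X}
\end{align}
satisfies $\limsup_n\Delta_n(x)^{1/n}\le\rho$ for almost every $x$.
Our main purpose is to give a simpler proof of this theorem.

The difficulty is that one null set must serve for all $f$ at once.
The proof in~\cite{P} handles it by the method of Einsiedler--Margulis--Venkatesh~\cite[\S9]{EMV}, which is also the basis of later effective ergodic theorems~\cite{EMMV,W}.
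One proves a weighted Sobolev inequality in charts of varying size and deduces that two relative traces of Sobolev norms are finite.
The spectral theorem then provides a basis orthogonal for two Sobolev norms simultaneously.
Finally, the Borel--Cantelli lemma is applied to all pairs consisting of a basis vector and a time.

We work with a single norm and an arbitrary orthonormal basis $(e_k)_k$ for it.
The quantity $\Delta_n(x)$ is the norm of a linear functional, so its square \emph{equals} the sum of the squared errors of the $e_k$.
This sum can be integrated over $x$ term by term, and the theorem follows in a few lines.
No relative traces, simultaneous diagonalization, or exceptional sets for individual basis vectors are needed.

The tools are classical.
Bounding $\sum_k\abs{e_k(x)}^2$ by a Sobolev inequality and integrating is the usual proof of Maurin's theorem on Hilbert--Schmidt embeddings (see \cite[Chapter~6]{AF}), and it also underlies the trace estimates of Bernstein--Reznikov~\cite{BR} and of~\cite[\S5]{EMV}.
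In statistics, quantities like \eqref{eq:Delta} are called maximum mean discrepancies.
Kachaiev et al.~\cite{K} study them for Markov chains and use that a spectral gap passes to Hilbert space valued functions; their main bound takes decay of the discrepancy, uniformly in $x$, as a hypothesis.
Our contribution is the observation that these tools apply directly to $\Delta_n$ and replace the argument described above.

The paper has three independent parts.

In~\S\ref{sec:gap}, we prove the main theorem (Theorem~\ref{thm:main}), including the Sobolev inequality it requires.
The proof uses only textbook analysis.
For the standard height function it works in every degree $\ell>\frac12\dim G$, which is optimal in general; the argument in~\cite{P} uses degree at least $2\dim G$.

In~\S\ref{sec:periodicity}, we reprove the aperiodicity criterion \cite[Theorem~2.5, Corollary~2.8]{P} by applying Theorem~\ref{thm:BQ} to $X\times\Z/q\Z$.
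This avoids the Zariski density lemma for convolution powers and the dimension count of the original proof.

In~\S\ref{sec:uniform}, we include for completeness the uniform convergence theorem \cite[Theorem~4.13]{P}.
Here we only condense the original argument and claim no new idea.

\subsection*{Standing Assumptions \& Notation}
Lie groups are second countable and may be disconnected.
The measure $\mu$ is an arbitrary Borel probability measure on $G$ unless stated otherwise.
We set $\pi(\mu)f(x)=\int_Gf(gx)\dd\mu(g)$.
By Jensen's inequality and the invariance of $m_X$, this operator is a contraction of $L^2=L^2(X,m_X)$ preserving the subspace $L_0^2$ of functions of mean zero.
We write
\begin{align*}
a_n=\norm[\big]{\pi(\mu)^n|_{L_0^2}}_{\mathrm{op}},\qquad \rho=\lim_{n\to\infty}a_n^{1/n},
\end{align*}
so that $\rho$ is the spectral radius on $L_0^2$, and say that $\mu$ has a \emph{spectral gap} if $\rho<1$.
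Numbered references to~\cite{P} are to the arXiv version; none of its results is used in our proofs.

\section{Spectral Gap}\label{sec:gap}
We first bound the supremum norm by a Sobolev norm (\S\ref{subsec:sobolev}).
We then show that any such bound controls the worst-case error in mean square (\S\ref{subsec:mean_square}), and sum over time to conclude (\S\ref{subsec:generic}).

\subsection{Height Functions \& Sobolev Norms}\label{subsec:sobolev}
Let $d=\dim G$.
Fix a scalar product on the Lie algebra $\g$ and an orthonormal basis for it.
Let $\dist^G$ be the resulting right-invariant Riemannian distance on $G$, and $B_t$ the open ball of radius $t$ about the identity $e$.

\begin{definition}\label{def:height}
A measurable function $\hght\colon X\to(0,\infty)$ is a \emph{height function with exponent} $\kappa>0$ if there are $c>0$ and $r\colon X\to(0,1]$ such that for every $y\in X$
\begin{enumerate}
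\item the map $g\mapsto gy$ is injective on $B_{r(y)}$, and
\item $r(y)\ge c\hght(y)^{-\kappa}$.
\end{enumerate}
\end{definition}
These are two of the four conditions imposed on a \emph{good height function} in \cite[Definition~3.5]{P}, so all good height functions are covered.
The standard example, with $\kappa=1$, is $\hght=1/r$ for $r$ the injectivity radius truncated at a small constant.

For $v\in\g$ put $\partial_vf(x)=\frac{\mathrm{d}}{\mathrm{d}t}\big|_{t=0}f(\exp(tv)x)$; the same formula defines $\partial_v$ on $G$.
The \emph{Sobolev norm} of degree $\ell$ of $f\in C_c^\infty(X)$ is given by
\begin{align*}
\calS_\ell(f)^2=\sum_{\deg\calD\le\ell}\norm{\hght^\ell\calD f}_{L^2}^2,
\end{align*}
where $\calD$ ranges over the products of at most $\ell$ operators $\partial_v$ with $v$ in the chosen basis.
As $\hght$ is only measurable, we allow the value $\infty$.

The next lemma is a version of the Sobolev inequalities in \cite[Appendix~B]{BR} and \cite[\S5]{EMV}.
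Like the former, it uses a ball of fixed size in $G$.
We keep the multiplicity with which this ball covers $X$ under the integral sign, so that no regularity of $\hght$ is needed.

\begin{lemma}\label{lem:sobolev}
Let $\hght$ be a height function with exponent $\kappa$, and let $\ell$ be an integer with $\ell>d/2$ and $\ell\ge\kappa d/2$.
Then there is $C>0$ such that $\norm{f}_\infty\le C\calS_\ell(f)$ for all $f\in C_c^\infty(X)$.
\end{lemma}
\begin{proof}
Implied constants below are independent of $f$ and of all points of $X$.
Since $G$ contains a lattice, it is unimodular.
We normalize its Haar measure $\vol$ so that the projection $G\to X$ locally preserves measure.

For a ball $U\subset\R^d$ centered at $0$ and $\ell>d/2$, the classical Sobolev inequality \cite[Theorem~4.12]{AF} states that $\abs{F(0)}^2\ll\sum_{\abs{\alpha}\le\ell}\int_U\abs{\partial^\alpha F}^2$ for $F$ smooth near $\overline U$.
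We use it in one fixed chart about $e$ that places $\overline U$ inside $B_1$.
The fields $\partial_v$ form a frame on $G$, so on $\overline U$ each $\partial^\alpha$ is a combination of the $\calD$ of degree at most $\ell$ with bounded coefficients.
Moreover, $\vol$ has a smooth positive density in the chart.
Taking $F(g)=f(gx)$, for which $\calD F(g)=(\calD f)(gx)$, we obtain
\begin{align}\label{eq:unfold}
\abs{f(x)}^2\ll\sum_{\deg\calD\le\ell}\int_{B_1}\abs{\calD f(gx)}^2\dd\vol(g)
=\sum_{\deg\calD\le\ell}\int_X N_x\abs{\calD f}^2\dd m_X,
\end{align}
where $N_x(y)=\#\{g\in B_1: gx=y\}$.
The equality holds because $g\mapsto gx$ is a covering map that locally preserves measure.

Suppose that $g\neq h$ and $gx=hx=y$.
Then $gh^{-1}$ fixes $y$, so condition~(i) gives $\dist^G(g,h)=\dist^G(gh^{-1},e)\ge r(y)$.
The balls $B_{r(y)/2}\,g$ about the points $g$ counted by $N_x(y)$ are therefore disjoint, and they lie in $B_2$.
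Since $\vol(B_t)\gg t^d$ for $0<t\le1$, it follows that
\begin{align*}
N_x(y)\le\frac{\vol(B_2)}{\vol(B_{r(y)/2})}\ll r(y)^{-d}\ll\hght(y)^{\kappa d}\ll\hght(y)^{2\ell}.
\end{align*}
The last two steps use condition~(ii), which in particular bounds $\hght$ from below by $c^{1/\kappa}$.
Inserting this into \eqref{eq:unfold} proves the lemma.
\end{proof}

\subsection{The Mean Square Discrepancy}\label{subsec:mean_square}
For a bounded Borel function $f$ on $X$ and $x\in X$, the \emph{discrepancy} at time $n$ is
\begin{align*}
D_n(f)(x)=\int_Xf\dd(\mu^{*n}*\delta_x)-\int_Xf\dd m_X.
\end{align*}
As $D_n(f)=\pi(\mu)^n(f-\int f\dd m_X)$, we have
\begin{align}\label{eq:one_function}
\norm{D_n(f)}_{L^2}\le a_n\norm{f}_{L^2}.
\end{align}
The heart of the proof is that a bound of the same order holds after taking a pointwise supremum over $f$.

\begin{proposition}\label{prop:mean_square}
Let $E$ be a separable inner product space of bounded Borel functions on $X$ such that $\abs{f(x)}\le C\norm{f}_E$ for all $f\in E$ and $x\in X$.
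Then $\Delta_n^E(x)=\sup_{\norm{f}_E\le1}\abs{D_n(f)(x)}$ is a Borel function of $x$, and
\begin{align*}
\norm{\Delta_n^E}_{L^2}\le Ca_n\qquad\text{for all }n\ge0.
\end{align*}
\end{proposition}
\begin{proof}
The Gram--Schmidt process gives a finite or infinite orthonormal sequence $(e_k)_k$ in $E$ with dense span.
Every bounded linear functional $\lambda$ on $E$ satisfies Parseval's identity $\norm{\lambda}^2=\sum_k\abs{\lambda(e_k)}^2$.
For fixed $x$, we apply it to $f\mapsto f(x)$ and to $f\mapsto D_n(f)(x)$, whose norms are at most $C$ and $2C$, respectively.
This gives
\begin{align*}
\sum_k\abs{e_k(x)}^2\le C^2\qquad\text{and}\qquad\Delta_n^E(x)^2=\sum_k\abs{D_n(e_k)(x)}^2.
\end{align*}
In particular, $\Delta_n^E$ is Borel.
By monotone convergence and \eqref{eq:one_function},
\begin{align*}
\norm{\Delta_n^E}_{L^2}^2=\sum_k\norm{D_n(e_k)}_{L^2}^2\le a_n^2\int_X\sum_k\abs{e_k}^2\dd m_X\le C^2a_n^2.
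\tag*{\qedhere}
\end{align*}
\end{proof}

\subsection{Exponentially Generic Points}\label{subsec:generic}
Fix a height function and a degree $\ell$, and define $\Delta_n$ by \eqref{eq:Delta}.
Thus $\Delta_n(x)$ is the supremum of $\abs{D_n(f)(x)}/\calS_\ell(f)$ over non-zero $f\in C_c^\infty(X)$, the ratio being $0$ if $\calS_\ell(f)=\infty$.
Following \cite[Definition~3.12]{P}, we call $x$ \emph{$(\ell,\beta)$-exponentially generic} if $\limsup_n\Delta_n(x)^{1/n}\le\beta$.

\begin{theorem}\label{thm:main}
Let $G$ be a real Lie group of dimension $d$, $\Gamma$ a lattice in $G$, and $\hght$ a height function with exponent $\kappa$ on $X=G/\Gamma$.
Let $\ell$ be an integer with $\ell>d/2$ and $\ell\ge\kappa d/2$.
If $\mu$ has a spectral gap, then $m_X$-almost every point of $X$ is $(\ell,\rho)$-exponentially generic.

More precisely, for each $\beta>\rho$ there is $M_\beta\in L^2$ such that $\Delta_n(x)\le M_\beta(x)\beta^n$ for all $n\ge0$ and $x\in X$.
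\end{theorem}
\begin{proof}
Let $E$ be the space of $f\in C_c^\infty(X)$ with $\calS_\ell(f)<\infty$, normed by $\calS_\ell$.
The map $f\mapsto(\hght^\ell\calD f)_\calD$ embeds $E$ isometrically in a finite sum of copies of $L^2$, so $E$ is a separable inner product space.
By Lemma~\ref{lem:sobolev} and Proposition~\ref{prop:mean_square}, we have $\norm{\Delta_n}_{L^2}\le Ca_n$.

For $\beta>\rho$, define $M_\beta=\bigl(\sum_{n\ge0}\beta^{-2n}\Delta_n^2\bigr)^{1/2}$.
Then $\Delta_n\le M_\beta\beta^n$, and
\begin{align*}
\int_XM_\beta^2\dd m_X\le C^2\sum_{n\ge0}\beta^{-2n}a_n^2<\infty
\end{align*}
by the root test.
Hence $M_\beta$ is finite almost everywhere, and $\limsup_n\Delta_n(x)^{1/n}\le\beta$ wherever it is finite.
Letting $\beta$ decrease to $\rho$ along a sequence completes the proof.
\end{proof}

\begin{remark}
The bound on the set of slow starting points in \cite[Remark~3.14]{P} also has a direct counterpart.
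Suppose that $a_k\le\alpha^k$ for all $k\ge n$, and let $\beta>\alpha$.
Chebyshev's inequality gives
\begin{align*}
m_X\bigl(\{x:\Delta_k(x)>\beta^k\text{ for some }k\ge n\}\bigr)\le C^2\frac{(\alpha/\beta)^{2n}}{1-(\alpha/\beta)^2}.
\end{align*}
\end{remark}

\begin{remark}
When $\kappa=1$, the only requirement is $\ell>d/2$, and it cannot be relaxed.
Indeed, suppose that $d\ge1$, $\ell\le d/2$, $\hght$ is locally bounded, and $\mu$ has an atom.
Given $n$ and $x$, take a chart centered at an atom $y$ of $\mu^{*n}*\delta_x$.
Let $\psi\ge0$ be smooth, supported in the unit ball and equal to $1$ on the ball of radius $1/2$, and put $f_j(v)=\frac1j\sum_{i=1}^j\psi(2^iv)$.
The $L^2$-norms of the summands are summable.
Their derivatives of orders $1,\dots,\ell$ have bounded $L^2$-norms and vanish outside disjoint annuli.
Hence $\calS_\ell(f_j)\ll j^{-1/2}$ and $\int f_j\dd m_X\to0$, while $f_j\ge0$ and $f_j(y)=1$.
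So $\Delta_n(x)=\infty$ for all $n$ and $x$.
\end{remark}

\section{Periodicity}\label{sec:periodicity}
In the setting of Theorem~\ref{thm:BQ}, the convergence to $\nu_{x_0}$ is \emph{periodic} \cite[Definition~2.4]{P} if, for some $q\ge2$, there are disjoint Borel sets $A_0,\dots,A_{q-1}$ with $\nu_{x_0}$-null boundaries such that $(\mu^{*n}*\delta_{x_0})(A_{n\bmod q})=1$ for all $n\ge1$.
We rule this out by a standard device from Markov chain theory, namely recording the time modulo $q$ as part of the state.

\begin{theorem}\label{thm:aperiodic}
Under the hypotheses of Theorem~\textup{\ref{thm:BQ}}, assume that $Y=\overline{\calS x_0}$ is connected.
Then for all integers $q\ge1$ and $i\ge0$,
\begin{align}\label{eq:progression}
\frac1n\sum_{k=0}^{n-1}\mu^{*(qk+i)}*\delta_{x_0}\longrightarrow\nu_{x_0}
\end{align}
in the weak* topology.
In particular, the convergence in Theorem~\textup{\ref{thm:BQ}} is not periodic.
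\end{theorem}
\begin{proof}
Changing boundedly many terms does not affect the limit, so we may assume $i<q$.
Consider the Lie group $G'=G\times\Z/q\Z$, its lattice $\Gamma\times\{0\}$, and the measure $\mu\otimes\delta_1$.
Since $\Ad(g,j)=\Ad(g)$, the hypotheses of Theorem~\ref{thm:BQ} still hold.
Therefore the averages of $(\mu^{*k}*\delta_{x_0})\otimes\delta_{k\bmod q}$ converge to a probability measure $\nu'$ on $X\times\Z/q\Z$ that is homogeneous under a closed subgroup $H$ of $G'$.
Restricting to the slices $X\times\{i\}$ shows that the left-hand side of \eqref{eq:progression} has a limit $\nu_i$, and that
\begin{align*}
\nu'=\frac1q\sum_{i=0}^{q-1}\nu_i\otimes\delta_i,\qquad\nu_{x_0}=\frac1q\sum_{i=0}^{q-1}\nu_i.
\end{align*}
Each $\nu_i$ has mass at most $1$, so each is a probability measure on $Y$, and $\supp(\nu')$ projects onto $Y$.

The projection $L$ of $H$ to $G$ is thus a closed subgroup acting transitively on $Y$.
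Its subgroup $L_0=\{g:(g,0)\in H\}$ is closed and of finite index, hence open in $L$.
For a transitive action of a $\sigma$-compact locally compact group on a locally compact Hausdorff space, orbit maps are open and there is at most one invariant probability measure \cite[\S2.6]{F}.
By the first fact, the $L_0$-orbits in $Y$ are open, so $L_0$ is transitive on the connected space $Y$.
Since $L_0$ preserves every $\nu_i$, the second fact shows that the $\nu_i$ all coincide.
This proves \eqref{eq:progression}.

If sets $A_0,\dots,A_{q-1}$ as above existed, then \eqref{eq:progression} and the portmanteau theorem would give $\nu_{x_0}(A_0)=\nu_{x_0}(A_1)=1$, which is impossible for disjoint sets.
\end{proof}

\begin{remark}
Taking $i=0$ in \eqref{eq:progression} shows that the orbit of $x_0$ under the semigroup generated by $\supp(\mu^{*q})$ is dense in $Y$, which is the remaining assertion of \cite[Corollary~2.8]{P}.
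B\'enard--de Saxc\'e~\cite[Theorem~C]{BS} proved Theorem~\ref{thm:BQ} with compact support replaced by $\int\log\norm{\Ad(g)}\dd\mu(g)<\infty$.
This condition passes to $\mu\otimes\delta_1$, so Theorem~\ref{thm:aperiodic} holds under it as well.
\end{remark}

\section{Uniform Ces\`aro Convergence}\label{sec:uniform}
Here $G$ may be any locally compact $\sigma$-compact metrizable group, acting continuously on a space $X$ with the same topological properties and preserving a probability measure $m_X$.
A \emph{Lyapunov function}, a tool brought to this subject by Eskin--Margulis~\cite{EM}, is a Borel function $V\colon X\to[0,\infty]$ such that $\{V\le T\}$ is relatively compact for every finite $T$, and $\pi(\mu)V\le\alpha V+b$ for some $\alpha\in(0,1)$ and $b\ge0$.

\begin{theorem}\label{thm:uniform}
Suppose that $m_X$ is the only probability measure $\nu$ on $X$ with $\mu*\nu=\nu$, and that $V$ is a Lyapunov function.
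If $\varphi\colon\N\to[1,\infty)$ satisfies $\log\varphi(n)=o(n)$, then for every $f\in C_c(X)$
\begin{align*}
\sup_{V(x)\le\varphi(n)}\abs[\bigg]{\frac1n\sum_{k=0}^{n-1}D_k(f)(x)}\longrightarrow0\qquad\text{as }n\to\infty.
\end{align*}
\end{theorem}
\begin{proof}
Let $n_j\to\infty$ and $V(x_j)\le\varphi(n_j)$.
It suffices to show that any weak* limit $\nu$ of measures $\nu_j=\frac1{n_j}\sum_{k<n_j}\mu^{*k}*\delta_{x_j}$ of this form equals $m_X$.
Put $k_j=\lceil\log\varphi(n_j)/\log(1/\alpha)\rceil=o(n_j)$ and $b'=1+b/(1-\alpha)$.
For $k\ge k_j$, iterating the inequality for $V$ gives $\pi(\mu)^kV(x_j)\le\alpha^k\varphi(n_j)+b/(1-\alpha)\le b'$.
By Markov's inequality,
\begin{align*}
\nu_j(\{V>T\})\le k_j/n_j+b'/T\qquad\text{for all }T>0.
\end{align*}
So $\nu$ is a probability measure, and the convergence $\nu_j\to\nu$ extends to bounded continuous test functions such as $\pi(\mu)f$.
Since $\mu*\nu_j-\nu_j$ has total variation at most $2/n_j$, we get $\mu*\nu=\nu$, and hence $\nu=m_X$.
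\end{proof}

\end{document}
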